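# A winding-number proof of the classification of horizontal vector fields on Seifert fiberings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hammerlindl determined which Seifert fiberings of closed 3-manifolds carry a vector field nowhere tangent to the fibers. We give a short proof of his theorem, with no orientability assumptions. The winding numbers of such a field satisfy a linear system. Conversely, an explicit formula turns each solution with nonzero fiber degree into a covering of the unit tangent bundle of the base. The classification follows by solving the system.

## 1. Introduction

Let $\pi:M\to\Sigma$ be a Seifert fibering of a closed connected 3-manifold. As in [H], every fiber has a standard fibered solid torus as a neighborhood, so the only singularities of $\Sigma$ are cone points. Neither $M$ nor $\Sigma$ is assumed orientable.

A continuous vector field on $M$ is *horizontal* if it is nowhere tangent to the fibers. A continuous map $u:M\to UT\Sigma$ to the unit tangent bundle is *fiberwise* if it covers the identity of $\Sigma$. Fiberings are counted up to *isomorphism*, meaning a fiber-preserving diffeomorphism that may reverse orientation. Lens spaces include $S^3$ and $L(0,1)=S^2\times S^1$.

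We prove the main criterion of [H] (Theorem 4.5 there) and the resulting classification (Theorems 1.1–1.4 there).

**Theorem A.** *Suppose $\Sigma$ is neither the torus nor the Klein bottle. The following are equivalent.*

1. *$M$ has a horizontal vector field.*
2. *There is a fiberwise map $M\to UT\Sigma$.*
3. *There is a fiberwise covering $M\to UT\Sigma$.*
4. *$M$ is orientable, and its Seifert pairs $(\alpha_j,\beta_j)$ and Euler number $e=-\sum\beta_j/\alpha_j$ satisfy, for some integer $d\neq0$,*
$$d\beta_j\equiv-1 \pmod{\alpha_j}\ \text{ for all } j,\qquad d\cdot e=\chi(\Sigma).$$

*Moreover, each $d$ as in (4) gives a smooth fiberwise covering with $|d|$ sheets.*

**Theorem B.**

**(a)** *Suppose $\Sigma$ is parabolic. A horizontal vector field exists if and only if $\Sigma$ is the torus or the Klein bottle, or the fibering is isomorphic to $UT\Sigma$.*

**(b)** *Suppose $\Sigma$ is elliptic and $M$ is not a lens space. A horizontal vector field exists if and only if the fibering is isomorphic to $UT\Sigma$.*

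**(c)** *Suppose $M\cong L(p,q)$ with $p\ge0$.*

- *If $p=1$ or $2$, every fibering of $M$ has a horizontal vector field.*
- *If $p\ge3$ and $q\equiv\pm1 \pmod p$, infinitely many fiberings have one and infinitely many do not.*
- *If $p\ge8$, $4\mid p$ and $q\equiv p/2\pm1\pmod p$, exactly one fibering has one.*
- *In all other cases, no fibering has one.*

**(d)** *Suppose $\Sigma$ is hyperbolic. The following are equivalent: $M$ has a horizontal vector field; $M$ finitely covers $UT\Sigma$; $M$ carries an Anosov flow.*

### Earlier work

The only complete proof I know is Hammerlindl's. He homotopes a fiberwise map to a covering by averaging, computes the Seifert invariants of $UT\Sigma$ and of fiberwise quotients, and compares them using the classification of Seifert fiberings.

Parts of Theorem A have other proofs when $M$ and $\Sigma$ are oriented.

- For hyperbolic bases, condition (4) is equivalent to the relations of Raymond and Vasquez [RV]. Geiges and Gonzalo [GG] use these to describe the fiberwise coverings of $UT\Sigma$.
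- Massot [M, Theorem 8.7 and Proposition 8.9] treats such coverings through contact structures tangent to the fibers.
- Condition (1) says that the normal bundle of the fibers has zero Euler class. This can be decided using the classification of orbifold line bundles [FS]. I also recall a preprint of Boyer, Gordon, Hu and McCoy on this Euler class for orientable bases, which I have not been able to consult.

### What is new

The theorems are Hammerlindl's; the contribution here is the proof. Two of its ingredients have precedents. Hammerlindl sketches a winding-number argument for lens spaces, as an informal explanation after his Proposition 5.5. Rotating a field at constant speed along the fibers is the idea behind the contact normal forms in [M].

The new step is to use the winding numbers to write down the covering on all of $M$, including the exceptional fibers (formulas (3.2) and (3.3)). This proves Theorem A from the Poincaré–Hopf theorem and elementary covering-space theory. One argument handles good and bad bases, orientable or not. It needs no line bundle classification, geometric structure or contact topology. The savings over [H] are as follows.

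| Step in [H] | Here |
|---|---|
| Seifert invariants of $UT\Sigma$ (3.1) | Not needed |
| Invariants of fiberwise coverings (3.3–3.6) | Not needed |
| Classification of fiberings by their invariants | Not needed |
| Averaging fiberwise maps (4.4) | Not needed |
| Marked lens spaces and their coverings (5.2–5.5) | One linear equation |
| Six elliptic cases (6.3) and ten flat fiberings (7.2) | Two divisibility arguments |

Theorem B also uses some classical results that [H] quotes. They are stated in §4. The supplements in [H] on homotopy classes and on manifolds with boundary are not discussed here.

## 2. Coordinates

We recall the definition of the Seifert pairs [JN, §1]. Choose $n\ge1$ fibers, including all exceptional ones. Take disjoint standard neighborhoods $V_1,\dots,V_n$ of them, lying over discs $D_1,\dots,D_n$. Let $F$ be $\Sigma$ with the interiors of these discs removed, so that
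$$\chi(\Sigma)=\chi(F)+\sum_j 1/\alpha_j,$$
where $\alpha_j\geq 1$ is the multiplicity of the $j$th fiber. Over $F$ the fibering is a circle bundle. It has a section $s$, because $F$ deformation retracts to a graph.

We drop the index $j$ when working in one solid torus $V=D^2\times\mathbb R/2\pi\mathbb Z$. There are coordinates $(z=re^{i\varphi},\psi)$ on $V$ and angles
$$\theta=\alpha\varphi+\alpha'\psi,\qquad t=\beta\varphi+\beta'\psi,\qquad \alpha\beta'-\alpha'\beta=1, \tag{2.1}$$
with integer coefficients, such that $\pi(r,\theta,t)=(r,\theta)$ off the core. After a homotopy of $s$, we may choose them so that $s$ is given by $t=0$ on $\partial V$.

If $M$ is orientable, we orient it and take all the coordinates $(r,\theta,t)$ positively oriented. The $(\alpha_j,\beta_j)$ are then the Seifert pairs.

Put $k_j=-(1+d\beta_j)/\alpha_j$. The numerical conditions in (4) say exactly that the $k_j$ are integers with sum $\chi(F)$. So they are equivalent to the solvability in integers $k_1,\dots,k_n$ of
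$$\boxed{\ \alpha_jk_j+\beta_jd=-1\quad(1\le j\le n),\qquad k_1+\dots+k_n=\chi(F).\ } \tag{$*$}$$

In the orbifold chart $D=D^2/\mathbb Z_\alpha$, the projection is $\pi(z,\psi)=[ze^{i\alpha'\psi/\alpha}]$. Give $\Sigma$ a metric that is Euclidean in these $n$ charts. Then $UTD=(D^2\times S^1)/\mathbb Z_\alpha$, where $\mathbb Z_\alpha$ acts freely by rotating both factors.

Regard a continuous function $f:V\to S^1\subset\mathbb C$ as a direction field tangent to the meridian discs $\psi=\text{const}$. It is horizontal, and it projects to the fiberwise map
$$u(z,\psi)=\big[\,ze^{i\alpha'\psi/\alpha},\ f(z,\psi)\,e^{i\alpha'\psi/\alpha}\,\big]. \tag{2.2}$$
Off the core, this reads
$$u=fe^{-i\varphi}\,\partial_r. \tag{2.3}$$
Here $\partial_r$ is the unit radial field on $D$, and unit complex numbers act by rotation, using the orientation $(r,\theta)$.

**Lemma.** *Every fiberwise map on $V$ has the form (2.2) for a unique continuous $f:V\to S^1$.*

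*Proof.* Lift $u$ to a map $(\zeta,\eta):D^2\times\mathbb R\to D^2\times S^1$. On the connected set $z\ne0$, the ratio $\zeta/(ze^{i\alpha'\psi/\alpha})$ is an $\alpha$th root of unity, hence constant. Choose the lift so that this ratio is $1$, and put $f=\eta e^{-i\alpha'\psi/\alpha}$. Off the core, $u$ determines $f$ by (2.3). By continuity, $f$ is unique and $2\pi$-periodic in $\psi$ everywhere. ∎

## 3. Proof of Theorem A

**(1) ⇔ (2).** A horizontal field, projected to $\Sigma$ and normalized, is a fiberwise map. Conversely, a fiberwise map lifts locally to a horizontal field. This holds near regular fibers because $\pi$ is a submersion there, and near exceptional fibers by the Lemma. Two local lifts agree modulo the fiber direction on regular fibers, hence everywhere by continuity. A partition of unity therefore patches them to a horizontal field.

**(3) ⇒ (2)** is immediate.

**(2) ⇒ (4).** Let $u$ be a fiberwise map. Orient a regular fiber and the tangent plane of $\Sigma$ below it. Then $u$ restricts to a map of oriented circles, of some degree $d$. This degree is locally constant, and reversing either orientation changes its sign. So it depends only on the resulting local orientation of $M$, and changes sign with it.

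The union of the regular fibers is connected. If $M$ is oriented, $d$ is therefore a single integer. If $M$ is non-orientable, transport around an orientation-reversing loop missing the exceptional fibers gives $d=-d$, so $d=0$.

In either case, on $\partial V_j$ the function $fe^{-i\varphi}$ of (2.3) is homotopic to $e^{i(k_j\theta+d\cdot t)}$ for some integer $k_j$. On the meridian $\psi=0$, the function $f$ has degree zero, since it extends over the meridian disc. Comparing degrees on this meridian by (2.1) gives
$$\alpha_jk_j+\beta_jd=-1.$$

The unit vector field $u\circ s$ on $F$ turns $k_j$ times relative to $\partial_r$ along $\partial D_j$, so its index around $D_j$ is $1+k_j$. The Poincaré–Hopf theorem on the underlying closed surface gives $\sum(1+k_j)=\chi(F)+n$. This proves $(*)$.

If $d=0$, then $(*)$ forces $\alpha_j=1$ and $k_j=-1$ for all $j$, and $\chi(F)+n=0$. Then $\Sigma$ is the torus or the Klein bottle, which is excluded. Hence $d\neq0$ and $M$ is orientable.

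**(4) ⇒ (3).** Take a solution of $(*)$ with $d\ne0$. We first choose a unit vector field $X$ on $F$ with
$$X=e^{ik_j\theta}\,\partial_r\quad\text{along each }\partial D_j. \tag{3.1}$$
Start from any unit field; one exists because $F$ deformation retracts to a graph. For each $j<n$, insert full turns across a strip joining $\partial D_j$ to $\partial D_n$ until the turning number along $\partial D_j$ is $k_j$. By Poincaré–Hopf and $(*)$, the last turning number is then $k_n$. A homotopy near $\partial F$ gives (3.1).

Extend $X$ and $s$ over the punctured discs by the formulas (3.1) and $t=0$. We may take both to be smooth.

Off the $n$ cores, choose a smooth metric along the fibers that gives each fiber length $2\pi$ and agrees with the coordinate $t$ in each $V_j$. Let $t$ now denote signed arclength from $s$, modulo $2\pi$. Since $M$ is oriented, the sign of $t$ is fixed by a local orientation of $\Sigma$. Define
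$$u(x,t)=e^{i d\cdot t}\,X(x). \tag{3.2}$$
Reversing the local orientation of $\Sigma$ reverses both $t$ and the sense of rotation. So $u$ is well defined off the cores, even if $\Sigma$ is non-orientable. It is a local diffeomorphism there, since $d\ne0$.

In $V_j$, equations (2.3), (2.1) and $(*)$ give
$$f=e^{i(\varphi+k\theta+d\cdot t)}=e^{i(1+\alpha k+\beta d)\varphi}\,e^{i(\alpha'k+\beta'd)\psi}=e^{i(\alpha'k+\beta'd)\psi}.$$
This is smooth across the core. Moreover,
$$\alpha(\alpha'k+\beta'd)+\alpha'=\alpha'(\alpha k+1)+\alpha\beta'd=(\alpha\beta'-\alpha'\beta)d=d,$$
so (2.2) becomes
$$u(z,\psi)=\big[\,ze^{i\alpha'\psi/\alpha},\ e^{id\cdot\psi/\alpha}\,\big]. \tag{3.3}$$
This is a local diffeomorphism along the core as well.

Thus $u:M\to UT\Sigma$ is a fiberwise local diffeomorphism of closed connected manifolds, hence a covering. By (3.2) it has $|d|$ sheets. ∎

## 4. Proof of Theorem B

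We use the following classical results.

**(O) Two-dimensional orbifolds** [S, §§1–3]. The group $\pi_1M$ surjects onto $\pi_1^{\rm orb}\Sigma$. If $\chi(\Sigma)\le0$, the latter is a cocompact Euclidean or hyperbolic group, and is not cyclic. In the Euclidean case, the rotations in its point group form a cyclic group of order $1,2,3,4$ or $6$. A sphere with three cone points and $\chi>0$ is $S^2/G$ for a finite non-cyclic rotation group $G$, and has $\chi=2/|G|$.

**(L) Lens spaces** [R, Br]. For $p>0$, the manifolds $L(p,q)$ and $L(p,q')$ are diffeomorphic if and only if $q'\equiv\pm q^{\pm1}\pmod p$.

**(U) Uniqueness** [Hat, Theorem 2.3]. A closed orientable Seifert manifold with hyperbolic base has only one Seifert fibering up to isomorphism.

**(GB) Ghys–Barbot** [Gh, Ba]. A closed Seifert manifold with an Anosov flow finitely covers the unit tangent bundle of a closed hyperbolic 2-orbifold.

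As in [H], (GB) is used only for the Anosov clause of (d).

The identity of $UT\Sigma$ is fiberwise, so $UT\Sigma$ always has a horizontal field. (The proof of (1) ⇔ (2) applies to every $\Sigma$.) Also, if (4) holds with $d=\pm1$, Theorem A gives an isomorphism of fiberings $M\cong UT\Sigma$.

Each cone point lowers $\chi$ by at least $1/2$. So an orbifold with $\chi>0$ is a sphere with at most three cone points, or a projective plane $\mathbb RP^2(\alpha)$ with one point of order $\alpha\geq1$.

### (a) Parabolic bases

If $\Sigma$ is the torus or the Klein bottle, compose $\pi$ with a unit vector field on $\Sigma$. This is a fiberwise map, so a horizontal field exists.

Otherwise, suppose a horizontal field exists and take $d$ as in (4). Since $\chi(\Sigma)=0$, we have $e=0$. By (O), the number $N=\operatorname{lcm}(\alpha_j)$ lies in $\{1,2,3,4,6\}$. Since $d$ is prime to $N$, it is congruent to $\pm1$ modulo $N$. Hence (4) also holds with $\pm1$ in place of $d$, and $M\cong UT\Sigma$. ∎

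### (b) Elliptic bases

Suppose a horizontal field exists and take $d$ as in (4). We show that $d=\pm1$. The base is not a sphere with at most two cone points, since $M$ would then be a union of two solid tori, that is, a lens space.

If $\Sigma=\mathbb RP^2(\alpha)$, take $n=1$. Then $F$ is a Möbius band, and $(*)$ reads $k_1=0$, $\beta_1d=-1$.

Otherwise $\Sigma=S^2/G$ has three cone points. Each $\alpha_j$ divides $|G|$, so $|G|e$ is an integer, and $d\cdot|G|e=2$. The reciprocals of the three cone orders sum to more than $1$, so one order is $2$. Thus $d$ is odd and divides $2$. ∎

### (c) Lens spaces

Since $\pi_1M$ is cyclic, (O) shows that $\Sigma$ is either a sphere with at most two cone points or some $\mathbb RP^2(\alpha)$.

**Fiberings over the sphere.** Take $n=2$, so that $F$ is an annulus. The group $H=H_1(\pi^{-1}F)$ has a basis $c,h$, given by the section and the fiber. The two meridians are
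$$m_1=\alpha_1c+\beta_1h,\qquad m_2=-\alpha_2c+\beta_2h.$$
In $(*)$ we have $k_2=-k_1$. Setting $w(c)=k_1$ and $w(h)=d$, a solution is exactly a homomorphism
$$w:H\to\mathbb Z\quad\text{with}\quad w(m_1)=w(m_2)=-1.$$
Here $d\ne0$ automatically, since $d=0$ would force $k_1=k_2=-1$.

Complete $m_2$ to a basis $m_2,\ell$ of $H$ in which $m_1=p\ell-q'm_2$. This is the gluing description of $M$ as $L(p,q')$. The condition on $w$ becomes $p\,w(\ell)+q'=-1$. Therefore
$$\text{a horizontal field exists}\iff q'\equiv-1\pmod p. \tag{4.1}$$

- If $p=0$, this would mean $m_1=m_2$. That is impossible, because their coefficients of $c$ have opposite signs.
- If $p=1$ or $2$, it always holds, because $q'$ is prime to $p$.
- If $p\ge3$, it requires $q\equiv\pm1\pmod p$, by (L).

Now let $p\geq3$ and $q\equiv\pm1\pmod p$. For each $a\ge2$ with $a\equiv\pm1\pmod p$, consider the fibering with pairs $(a,p),(1,0)$. It has $m_1=ph-am_2$, so $q'=a$, and its total space is $M$ by (L). By (4.1), it has a horizontal field when $a\equiv-1$ and none when $a\equiv1$. These fiberings are pairwise non-isomorphic, since the exceptional fiber has multiplicity $a$. This gives both infinite families.

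**Fiberings over $\mathbb RP^2(\alpha)$.** These are known [H, GL]; we include a direct argument. With $n=1$, van Kampen's theorem gives
$$\pi_1M=\langle x,h\mid xhx^{-1}=h^{-1},\ x^{2\alpha}h^\beta=1\rangle.$$
Setting $x^2=1$ gives a dihedral group of order $2|\beta|$, infinite if $\beta=0$. This quotient must be cyclic, so $\beta=\pm1$. Then $k_1=0$, $d=-\beta$ solves $(*)$. The fibering is therefore isomorphic to $UT\mathbb RP^2(\alpha)$, and it has a horizontal field.

It remains to identify this manifold. We have $\mathbb RP^2(\alpha)=S^2/\langle -R\rangle$, where $R$ is the rotation through $\pi+\pi/\alpha$ about the $\mathbf i$-axis. Using unit quaternions, identify $S^3/\{\pm1\}$ with $UTS^2$ by $y\mapsto(y\mathbf j\bar y,\ y\mathbf k\bar y)$.

The derivative of $-R$ lifts to $y\mapsto\mathbf i\,\omega\, y\,\mathbf i$, where $\omega=e^{\pi\mathbf i/(2\alpha)}$. Writing $y=z_1+z_2\mathbf j$, this is
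$$(z_1,z_2)\mapsto(\omega^{2\alpha+1}z_1,\ \omega z_2).$$
Its $2\alpha$th power is $-1$. Hence $UT\mathbb RP^2(\alpha)\cong L(4\alpha,2\alpha+1)$.

Since $(2\alpha+1)^2\equiv1\pmod{4\alpha}$, (L) shows that $L(p,q)$ has such a fibering exactly when $p=4\alpha$ and $q\equiv2\alpha\pm1\pmod p$. It then has exactly one.

For $\alpha=1$, this falls under the second case of (c). For $\alpha\ge2$, we have $q\not\equiv\pm1\pmod p$, so no fibering over the sphere has a horizontal field. This gives the third case, and exhausts all fiberings. ∎

### (d) Hyperbolic bases

A horizontal field gives a finite covering $M\to UT\Sigma$, by Theorem A. Any such covering lifts the geodesic flow of a hyperbolic metric to an Anosov flow on $M$.

If $M$ has an Anosov flow, (GB) gives a finite covering $M\to UT\Sigma'$ with $\Sigma'$ hyperbolic.

Finally, take any finite covering $M\to UT\Sigma'$, not necessarily fiberwise. Then $M$ is orientable, because $UT\Sigma'$ is. The fibering of $UT\Sigma'$ and its horizontal field lift to $M$. By (U), the lifted fibering is isomorphic to the given one, which therefore has a horizontal field. ∎
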